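\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CS}{\mathcal S}
\newcommand{\SE}{\mathsf E}
\newcommand{\SF}{\mathsf F}
\newcommand{\SA}{\mathsf A}
\newcommand{\RN}{\mathrm N}
\newcommand{\RT}{\mathrm T}
\newcommand{\HS}{\mathrm H^{\mathcal S}}
\newcommand{\oH}{\mathrm H}
\newcommand{\Gs}{\Gamma^{\varsigma}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Smod}{\mathcal S\mathrm{mod}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fb}{\mathfrak b}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
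\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Automatic extensions across infinitely many orbits]{Automatic extensions of Schwartz homologies across infinitely many orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an almost linear Nash group act on a tempered vector bundle, and let $Z$ be a closed invariant semialgebraic subset of the base. Chen and Sun deduced the vanishing of the $i$th Schwartz homology along $Z$ from the vanishing of the $i$th homologies of the stabilizers. They assumed that $Z$ has finitely many orbits and that the next homologies are finite dimensional. We remove both assumptions. If the orbits in $Z$ depend on $d$ parameters, it suffices that the homologies of the stabilizers vanish in the degrees $i,\dots,i+d$. For $d>0$ the isotropy actions on the fibres are required to be semialgebraic, as they are for Nash bundles and their twists by characters. We show that this requirement cannot be dropped and that $i+d$ cannot be lowered. We also prove Hausdorffness for bundles of finite rank when only finitely many orbits contribute, and we construct a unipotent algebraic group whose coinvariants in a Schwartz space, and in a degenerate principal series, are not Hausdorff.
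\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Schwartz homologies along a closed subset}
Let $G$ be an almost linear Nash group, and let $\Smod_G$ be the category of its smooth Fr\'echet representations of moderate growth. To each $V$ in this category, Chen and Sun \cite{CS} attached locally convex spaces $\HS_i(G;V)$, $i\in\BZ$, called the Schwartz homologies. In degree $0$ one gets the coinvariants. We follow the terminology of \cite{CS}, and quote it by the numbering of its corrected arXiv version.

Fix a left $G$-Nash manifold $M$ and a tempered left $G$-vector bundle $\SE$ over $M$, whose fibres are Fr\'echet spaces. Let $U\subset M$ be a $G$-stable open Nash submanifold and let $Z:=M\setminus U$. With $\Gs$ denoting Schwartz sections, put
\[
\Gs_Z(M,\SE):=\Gs(M,\SE)/\Gs(U,\SE|_U).
\]
For $z\in M$, let $G_z$ be the stabilizer and let $\RN_z$ be the complexification of $\RT_z(M)/\RT_z(G.z)$. Let $\delta_{G/G_z}$ be the absolute value of the determinant of $G_z$ on $\Lie(G)/\Lie(G_z)$. For $k\geq0$ we have a representation
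\[
V_{z,k}:=\SE_z\otimes\Sym^k(\RN_z^*)\otimes\delta_{G/G_z}
\]
of $G_z$. A character of $G$ of moderate growth can be absorbed into $\SE$, so we do not display one.

The automatic extension theorems of Chen and Sun rest on the following result \cite[Theorem 1.12]{CS}. If $\HS_i(G_z;V_{z,k})=0$ for all $z\in Z$ and $k\geq 0$, then $\HS_i(G;\Gs_Z(M,\SE))=0$, provided that
\begin{itemize}
\item $Z$ has finitely many $G$-orbits, and
\item all the spaces $\HS_{i+1}(G_z;V_{z,k})$ are finite dimensional.
\end{itemize}
One would like to delete both provisos. The second is easy to remove. Deleting the first gives a false statement, even for Nash line bundles. Our main purpose is to find the statement that holds for every $Z$.

\subsection{The vanishing theorem}
The number of parameters on which the orbits in $Z$ depend is the modality
\[
d(Z):=\max_m\big(\dim\{z\in Z:\dim G.z=m\}-m\big).
\]
Here $m$ runs over the dimensions of the orbits in $Z$, and $d(\emptyset):=0$. Thus $d(Z)=0$ exactly when $Z$ has finitely many orbits.

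\begin{dfn}\label{saiso}
Let $Z'\subset M$ be a $G$-stable semialgebraic set. We say that $\SE$ has \emph{semialgebraic isotropy} over $Z'$ if its fibres over $Z'$ are finite dimensional, and $Z'$ is covered by finitely many charts of the tempered structure in each of which the matrix of $X\in\Lie(G_z)$ on $\SE_z$ is a semialgebraic function of $(z,X)$, $z\in Z'$.
\end{dfn}

Nash $G$-bundles have this property, as do the $G$-tempered bundles of \cite{AGS}. It is preserved by tensor products and by twisting with finite dimensional representations of moderate growth. It also holds for $G'\times^P\sigma$, where $G$ and $P$ are Nash subgroups of an almost linear Nash group $G'$ and $\sigma$ is finite dimensional of moderate growth. Indeed, in the chart given by a Nash section $s$ of $G'\to G'/P$, the matrix in question is $\mathrm d\sigma(\mathrm{Ad}_{s(z)}^{-1}X)$. In particular the bundles defining principal series are included.

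\begin{thm}\label{main}
Let $i\in\BZ$ and $d:=d(Z)$. If $d>0$, suppose that $\SE$ has semialgebraic isotropy over $Z$. Assume that
\begin{equation}\label{window}
\HS_j(G_z;V_{z,k})=0\qquad\text{for all } k\geq 0 \text{ and } i\leq j\leq i+d,
\end{equation}
for every $z\in Z$. Then $\HS_i(G;\Gs_Z(M,\SE))=0$.
\end{thm}

For $d=0$ this is the theorem of Chen and Sun, for arbitrary Fr\'echet fibres, without the assumption of finite dimensionality.

\begin{cor}\label{ext}
Under the assumptions of Theorem \ref{main}, the continuous linear map
\[
\HS_j(G;\Gs(U,\SE|_U))\rightarrow\HS_j(G;\Gs(M,\SE))
\]
given by extension by zero is injective for $j=i-1$, and is surjective and open for $j=i$. If \eqref{window} also holds in degree $i+d+1$, then for $j=i$ it is a topological linear isomorphism.
\end{cor}

Both new features of Theorem \ref{main} are unavoidable.

\begin{thm}\label{sharp}
\begin{enumerate}
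\item[(a)] For all $i\geq0$ and $d\geq1$ there are $G$, $M$, $Z$ and a Nash line bundle $\SE$ such that $d(Z)=d$ and $\HS_j(G_z;V_{z,k})=0$ for all $z\in Z$, $k\geq0$ and $j<i+d$, but $\HS_i(G;\Gs_Z(M,\SE))\neq0$.
\item[(b)] There are $G$, $M$, $Z$ and a tempered line bundle $\SE$ such that $d(Z)=1$ and $\HS_j(G_z;V_{z,k})=0$ for all $z\in Z$ and all $k$ and $j$, but $\HS_0(G;\Gs_Z(M,\SE))\neq0$.
\end{enumerate}
\end{thm}

The closest earlier results that allow infinitely many orbits are the following. Aizenbud, Gourevitch and Sahi \cite{AGS} computed the twisted homologies of the mirabolic nilradical. For this they proved a relative Shapiro lemma for a fixed subgroup and studied the homology of families of characters. Aizenbud and Gourevitch \cite[Theorem 2.2.15]{AG3} stated a criterion in degree $0$ for connected algebraic groups and unitary characters, with a hypothesis in degree $0$ only. That statement needs an additional assumption, as we explain in Section \ref{secsharp}. Its corollary for unipotent groups is unaffected, and Example \ref{charex} extends it to all degrees.

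\subsection{A dimension estimate}
Theorem \ref{main} is a special case of a result that allows finitely many exceptional orbits.

\begin{dfn}\label{negl}
A point $z\in Z$ is \emph{negligible in degree $i$} if
\[
\HS_i\big(G_z;\SE_z\otimes\Sym^k((\RN_z/W)^*)\otimes\delta_{G/G_z}\big)=0
\]
for all $k\geq 0$ and all subspaces $W\subset\RN_z$ of dimension at most $d(Z)$ on which $G_z$ acts trivially.
\end{dfn}

\begin{thm}\label{estimate}
Let $G.z_1,\dots,G.z_m$ $(m\geq0)$ be distinct orbits in $Z$, and let $Z'$ be the complement of their union in $Z$. Suppose that $\SE$ has semialgebraic isotropy over $Z'$ and that all points of $Z'$ are negligible in degree $i$. Then
\[
\dim\HS_i(G;\Gs_Z(M,\SE))\leq\sum_{l=1}^m\sum_{k\geq0}\dim\HS_i(G_{z_l};V_{z_l,k}),
\]
where dimensions take values in $\{0,1,\dots,\infty\}$.
\end{thm}

For finitely many orbits, finiteness results of this kind are due to Bao and Chen \cite{BC}. See also the bounds of Suzuki and Tamori \cite{ST} for symmetric subgroups.

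\begin{prp}\label{criteria}
A point $z\in Z$ is negligible in degree $i$ in each of the following cases.
\begin{enumerate}
\item[(a)] Condition \eqref{window} holds at $z$, with $d=d(Z)$.
\item[(b)] The representation $\RN_z$ is completely reducible (for example, $G_z$ is reductive), and $\HS_i(G_z;V_{z,k})=0$ for all $k$.
\item[(c)] The fibre $\SE_z$ is finite dimensional, and $\HS_i(G_z;F)=0$ for every irreducible subquotient $F$ of every $V_{z,k}$.
\end{enumerate}
\end{prp}

So a hypothesis in the single degree $i$ suffices when the stabilizers are reductive. Moreover, by \cite[Proposition 7.11]{CS}, the subquotient hypothesis of \cite[Theorem 1.15]{CS} implies (c). Hence, for bundles with semialgebraic isotropy, that theorem is valid with the finiteness of the set of orbits simply omitted.

\begin{exm}\label{charex}
Let $\SE$ be the twist of a Nash $G$-bundle by a character $\chi$ of moderate growth. Suppose that for every $z\in Z$, no positive power of $\chi|_{G_z}$ is a Nash character. For instance, $G$ may be unipotent with $\chi$ nontrivial on each $G_z$. Or $\chi=\varphi^s$, where $s\in\BC\setminus\mathbb Q$ and $\varphi:G\to\BR_{>0}$ is a Nash homomorphism that is nontrivial on each $G_z$. Then extension by zero is a topological isomorphism on all Schwartz homologies.

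Indeed, an irreducible subquotient of $V_{z,k}$ has the form $F=F_0\otimes\chi$ with $F_0$ a Nash representation. If $F$ had a nonzero homology, it would be a Nash representation by \cite[Proposition 7.11]{CS}. Then $\chi^{\dim F}=\det F/\det F_0$ would be Nash on $G_z$. Thus (c) holds in all degrees.
\end{exm}

\subsection{Hausdorffness}
Schwartz homologies carry a topology that need not be Hausdorff. When $M$ has finitely many orbits, Hausdorffness was studied in degree $0$ in \cite{AGKL}. It was proved in all degrees in \cite{BC}, under assumptions that force the homologies to be finite dimensional.

\begin{thm}\label{haus}
Suppose that $\SE$ has finite rank, and that the assumptions of Theorem \ref{estimate} hold in every degree, with the same orbits $G.z_l$. Then every $\HS_i(G;\Gs_Z(M,\SE))$ is Hausdorff, and is isomorphic to $\BC^I$ for a finite or countable set $I$.
\end{thm}

Taking $Z=M$, we see in particular that $\HS_i(G;\Gs(M,\SE))$ is Hausdorff whenever $M$ has finitely many orbits and $\SE$ has finite rank.

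It is natural to hope that algebraicity alone gives Hausdorffness. Xiao and Yu \cite{XY} have recently proved it for the homologies of Casselman--Wallach representations with respect to nilradicals of parabolic subgroups. For general unipotent subgroups it fails. Let $\pi_\lambda$ be the degenerate principal series of $\GL_{11}(\BR)$ on the even smooth functions on $\BR^{11}\setminus\{0\}$ that are homogeneous of degree $-\lambda$.

\begin{thm}\label{nonhaus}
There is a two-step unipotent algebraic subgroup $H$ of $\GL_{11}(\BR)$ such that $\HS_0(H;\CS(\BR^{11}))$ is not Hausdorff, and $\HS_0(H;\pi_\lambda)$ is not Hausdorff for any real $\lambda>5$.
\end{thm}

\subsection{Structure of this article}
Section \ref{secpre} collects the results that we quote. In Section \ref{secfam} we cut $Z$ into families of orbits whose stabilizers share a maximal compact subgroup. Section \ref{secsha} proves Shapiro's lemma for such a family (Theorem \ref{famsha}), for arbitrary tempered bundles. The vanishing theorem and the estimate follow in Section \ref{secproof}, and their sharpness in Section \ref{secsharp}. Theorems \ref{haus} and \ref{nonhaus} are proved in Section \ref{sechaus}.

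\section{Preliminaries}\label{secpre}

Gothic letters denote complexified Lie algebras.

\subsection{The standard complex and Shapiro's lemma}
Let $H$ be an almost linear Nash group with a maximal compact subgroup $L$, and let $V$ be in $\Smod_H$. Choose an $L$-stable complement $\p$ of $\fl$ in $\h$, with projection $\mathrm{pr}:\h\to\p$. Define $D:\wedge^q\p\otimes V\to\wedge^{q-1}\p\otimes V$ by
\begin{multline}\label{CE}
D(X_1\wedge\dots\wedge X_q\otimes v)=\sum_a(-1)^aX_1\wedge\cdots\widehat{X_a}\cdots\wedge X_q\otimes X_a.v\\
+\sum_{a<b}(-1)^{a+b}\,\mathrm{pr}[X_a,X_b]\wedge X_1\wedge\cdots\widehat{X_a}\cdots\widehat{X_b}\cdots\wedge X_q\otimes v.
\end{multline}
This map is $L$-equivariant. It restricts to a differential on
\[
C_\bullet(H;V):=(\wedge^\bullet\p\otimes V)^L,
\]
and the homologies of this complex are the topological vector spaces $\HS_i(H;V)$ \cite[Theorem 7.7]{CS}. Here and below, averaging identifies invariants and coinvariants of compact groups. The functor $C_\bullet(H;\,\cdot\,)$ is exact and commutes with inverse limits. In particular, short exact sequences give long exact sequences.

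If $H$ is a Nash subgroup of $G$, the Schwartz induction $\ind_H^GV=\Gs(G/H,G\times^HV)$ satisfies
\begin{equation}\label{shapiro}
\HS_i(G;\ind_H^GV)=\HS_i(H;V\otimes\delta_{G/H}),
\end{equation}
and in degree $0$ the identification is given by integration over $G/H$. See \cite[Theorems 1.10 and 1.11, Propositions 6.6 and 6.7]{CS}.

\subsection{Borel's lemma}\label{secborel}
By a \emph{stratification} of $Z$ we mean a chain
\[
Z=Z_0\supset Z_1\supset\dots\supset Z_r=\emptyset
\]
of closed semialgebraic sets whose strata $S_l:=Z_l\setminus Z_{l+1}$ are Nash submanifolds. The subspaces $\Gs(M\setminus Z_l,\SE)$ give a finite filtration of $\Gs_Z(M,\SE)$ with quotients
\[
\widehat\Gamma(S_l):=\Gs_{S_l}(M\setminus Z_{l+1},\SE).
\]
For a stratum $S$, let $\widehat\Gamma(S)_k\subset\widehat\Gamma(S)$ be the closed subspace of sections vanishing to order $k$ along $S$. Borel's lemma \cite[Propositions 8.2 and 8.3]{CS} says that
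\begin{equation}\label{borel}
\begin{gathered}
\widehat\Gamma(S)=\varprojlim_k\widehat\Gamma(S)/\widehat\Gamma(S)_k,\\
\widehat\Gamma(S)_k/\widehat\Gamma(S)_{k+1}=\Gs(S,\SE|_S\otimes\Sym^k(\RN_S^*(M))),
\end{gathered}
\end{equation}
where $\RN_S^*(M)$ is the complexified conormal bundle. These identifications are compatible with tempered bundle maps over the identity of $M$. They are $G$-equivariant if the strata are $G$-stable.

The next lemma is a standard property of complete filtrations. It is all that is needed to remove the finite dimensionality assumption.

\begin{lem}\label{complete}
Let $C=F^0\supset F^1\supset\cdots$ be complexes of vector spaces with $C=\varprojlim_k C/F^k$. Then
\[
\dim\oH_i(C)\leq\sum_{k\geq0}\dim\oH_i(F^k/F^{k+1}).
\]
\end{lem}

\begin{proof}
We may assume that $\oH_i(F^k/F^{k+1})=0$ for all $k\geq k_0$. Given an $i$-cycle $c_{k_0}\in F^{k_0}$, write successively $c_k=\partial b_k+c_{k+1}$, with $b_k\in F^k$ and a cycle $c_{k+1}\in F^{k+1}$. The series $\sum_k b_k$ defines an element $b\in F^{k_0}$ with $\partial b=c_{k_0}$. Hence $\oH_i(F^{k_0})=0$, and finitely many long exact sequences finish the proof.
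\end{proof}

\subsection{Semialgebraic geometry}
We use freely the basic facts on dimensions and stratifications of semialgebraic sets, Hardt's triviality theorem, and the fact that a semialgebraic function is Nash on the strata of some stratification \cite{BCR}. We also use that a semialgebraic equivalence relation has a semialgebraic set of representatives \cite[Chapter 6]{vdD}, as well as the following theorem.

\begin{thm}[Coste and Shiota {\cite[Theorem A]{CoS}}]\label{cosh}
Let $B$ be a semialgebraic set, and let $X\subset\BR^a\times B$ be a semialgebraic set all of whose fibres over $B$ are Nash submanifolds of $\BR^a$. Then $B$ is a finite disjoint union of Nash manifolds $B'$ such that the part of $X$ over $B'$ is Nash isomorphic, over $B'$, to the product of $B'$ with a Nash manifold.
\end{thm}

The quotient of an almost linear Nash group by a Nash subgroup is an affine Nash manifold \cite{Su}. The quotient by a maximal compact subgroup is Nash isomorphic to some $\BR^n$; see \cite{Su} and \cite[proof of Proposition 7.6]{CS}.

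\section{Families of orbits}\label{secfam}

\begin{dfn}\label{family}
A $G$-stable Nash submanifold $S\subset M$ of pure dimension is a \emph{family of orbits} if there are a Nash submanifold $Y\subset S$ and a compact Nash subgroup $L\subset G$ such that:
\begin{enumerate}
\item[(i)] $Y$ meets every orbit in $S$ exactly once, and the action map $G\times Y\to S$ is a submersion;
\item[(ii)] $L$ is a maximal compact subgroup of $G_y$ for every $y\in Y$;
\item[(iii)] the set $\mathcal X:=\{(hL,y):y\in Y,\ h\in G_y\}\subset(G/L)\times Y$ is a Nash manifold isomorphic over $Y$ to $\BR^n\times Y$, for some $n\geq 0$.
\end{enumerate}
\end{dfn}

In this situation the orbits in $S$ have constant dimension. The map $p:S\to Y$, $g.y\mapsto y$, is semialgebraic, and it is smooth by (i). So it is a $G$-invariant Nash retraction whose fibres are the orbits. Its differential identifies $\RT_y(S)/\RT_y(G.y)$ with $\RT_y(Y)$. Therefore, if $S\subset Z$,
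\begin{equation}\label{trivial}
\text{$\RT_y(S)/\RT_y(G.y)$ is a trivial representation of $G_y$ of dimension $\leq d(Z)$.}
\end{equation}

\begin{lem}\label{reps}
There are compact Nash subgroups $L_1,\dots,L_s$ of $G$ and disjoint semialgebraic subsets $Y_1,\dots,Y_s$ of $Z$ with the following properties. The union of the $Y_j$ meets every orbit in $Z$ exactly once, and $L_j$ is a maximal compact subgroup of $G_y$ for all $y\in Y_j$.
\end{lem}

\begin{proof}
For a compact Lie group $L$ put $\tau(L):=(\dim L,\#\pi_0(L))$, and order such pairs lexicographically. If $L\subset L'$, then $\tau(L)\leq\tau(L')$, with equality only if $L=L'$.

Let $K$ be a maximal compact subgroup of $G$, and let $K_x:=K\cap G_x$. By Hardt's theorem, $x\mapsto\tau(K_x)$ takes finitely many values on $Z$, and its level sets are semialgebraic. By the slice theorem, $K_{x'}$ is $K$-conjugate to a subgroup of $K_x$ for all $x'$ near $x$. Hence the $K$-conjugacy class of $K_x$ is locally constant on each level set, and only finitely many classes occur. Choose representatives $L_1,\dots,L_s$ with $\tau(L_1)\geq\dots\geq\tau(L_s)$.

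For $x\in Z$, let $j(x)$ be the least $j$ such that $L_j$ fixes a point of $G.x$. This is a $G$-invariant semialgebraic function. Suppose that $y$ is fixed by $L_j$, where $j=j(y)$, and let $L'$ be a compact subgroup of $G_y$ containing $L_j$. Choose $g\in G$ with $gL'g^{-1}\subset K$. Then $gL'g^{-1}\subset K_{g.y}$, and $K_{g.y}$ is conjugate to some $L_{j'}$, necessarily with $j'\geq j$. Thus $\tau(L')\leq\tau(L_j)$ and $L'=L_j$.

It remains to take for $Y_j$ a semialgebraic set of representatives of the relation ``lying in the same $G$-orbit'' on $\{y\in Z:j(y)=j,\ L_j\subset G_y\}$.
\end{proof}

\begin{prp}\label{strat}
Let $O_1,\dots,O_m$ be orbits in $Z$. There is a stratification of $Z$ whose strata are families of orbits and include $O_1,\dots,O_m$.
\end{prp}

\begin{proof}
We use induction on $e:=\dim Z$, the empty set being trivial. Subdivide the sets of Lemma \ref{reps} so that the representative of each $O_l$ is a piece by itself, and apply Theorem \ref{cosh} to the families $G_y/L_j\subset G/L_j$. This partitions $Z$ into finitely many sets $S=G.Y$. Each $Y$ is a Nash submanifold of $M$ of pure dimension, meets every orbit in $S$ once, and satisfies (ii) and (iii). The orbits in $S$ have a constant dimension $o$, and
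\[
\dim G.Y'=\dim Y'+o
\]
for every nonempty semialgebraic $Y'\subset Y$.

Consider a piece with $\dim S=e$. The rank of $G\times Y\to M$ at $(g,y)$ is at most $e$ and does not depend on $g$. Let $Y^-$ be the set of $y$ where it is less than $e$. If $Y^-$ contained a nonempty semialgebraic open subset $Y'$ of $Y$, we would have $\dim G.Y'<e$, contradicting the displayed formula. Hence $\dim G.Y^-<e$.

Choose a closed semialgebraic set $B\subset Z$ with $\dim B<e$ that contains all the sets $G.Y^-$ and all the pieces of dimension less than $e$. Enlarging $B$, we may assume that $Z\setminus B$ is a Nash submanifold of pure dimension $e$, and that each $S\setminus B$ is open in $Z$. For a piece $S$ of dimension $e$, put $S':=G.(S\setminus B)\subset S$. This set is semialgebraic and open in $Z$, and it is locally a translate of $Z\setminus B$. So it is a Nash submanifold of pure dimension $e$. The open subset $Y\cap S'$ of $Y$ misses $Y^-$, so $G\times(Y\cap S')\to S'$ is a surjective submersion. Thus $S'$ is a family of orbits, and $S'=S$ if $S$ is one of the $O_l$.

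Take the sets $S'$ as the first strata. Their complement in $Z$ is closed, $G$-stable and contained in $B$, and it contains the remaining $O_l$. The induction hypothesis applies to it.
\end{proof}

\section{Shapiro's lemma in families}\label{secsha}

Let $S$, $Y$, $L$, $n$ be as in Definition \ref{family}, and let $\SF$ be a tempered left $G$-vector bundle over $S$. Fix an $L$-stable complement $\p$ of $\fl$ in $\g$. For $y\in Y$ put
\[
\p_y:=\p\cap\g_y,\qquad \delta_y:=|\wedge^{\mathrm{top}}(\g/\g_y)|,
\]
where $\g_y$ is the complexified Lie algebra of $G_y$. These spaces form Nash vector bundles over $Y$, and $G_y$ acts on the line $\delta_y$ by $\delta_{G/G_y}$. Let $\SA_q$ be the tempered vector bundle over $Y$ with fibres
\[
\SA_{q,y}:=\wedge^q\p_y\otimes\SF_y\otimes\delta_y.
\]
The group $L$ acts on $\SA_q$, trivially on the base. Formula \eqref{CE} for the groups $G_y$ defines an $L$-equivariant tempered bundle map $D:\SA_q\to\SA_{q-1}$, and
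\[
(\SA_{\bullet,y})^L=C_\bullet(G_y;\SF_y\otimes\delta_{G/G_y}).
\]

\begin{thm}\label{famsha}
The space $\HS_i(G;\Gs(S,\SF))$ is linearly isomorphic to the $i$th homology of the complex $(\Gs(Y,\SA_\bullet)^L,D)$.
\end{thm}

When $Y$ is a point, this is \eqref{shapiro}. The proof uses relative de Rham complexes with Schwartz coefficients, a method that comes from \cite{AG2} and is also used in \cite{AGKL}. Condition (ii) is what allows the stabilizers to vary and to have arbitrary homotopy type.

\begin{proof}
Consider the $G$-equivariant surjective submersion
\[
\pi:\widetilde S:=(G/L)\times Y\rightarrow S,\qquad (gL,y)\mapsto g.y.
\]
By \cite[Theorem 2.4.3]{AG2}, $S$ has a finite cover by open Nash submanifolds $\Omega$ over which $G\times Y\to S$ has a Nash section $u\mapsto(s(u),p(u))$. We may assume that each $\Omega$ is affine and that $\SF|_\Omega$ is trivial, with fibre $F$. The map $(u,hL)\mapsto(s(u)hL,p(u))$ identifies $\Omega\times_Y\mathcal X$ with $\pi^{-1}(\Omega)$. By (iii), $\pi^{-1}(\Omega)$ is Nash isomorphic to $\Omega\times\BR^n$ over $\Omega$.

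Let $\RT_\pi$ be the complexified vertical tangent bundle of $\pi$, and put
\[
P_q:=\Gs\big(\widetilde S,\ \wedge^q\RT_\pi\otimes|\wedge^n\RT_\pi^*|\otimes\pi^*\SF\big).
\]
Its elements are the vertical $(n-q)$-forms, twisted by the orientation bundle of the fibres, with values in $\pi^*\SF$. The vertical de Rham differential and integration along the fibres give a complex
\begin{equation}\label{resol}
0\to P_n\to\dots\to P_0\to\Gs(S,\SF)\to0
\end{equation}
in $\Smod_G$. Its analogue over $\Omega$ is the completed tensor product of $\CS(\Omega,F)$ with the augmented Schwartz de Rham complex of $\BR^n$. The latter has a continuous contracting homotopy \cite[Proposition 7.6]{CS}, so the complex over $\Omega$ is exact. The maps in \eqref{resol} commute with multiplication by tempered functions on $S$. A tempered partition of unity \cite[Section 5]{AG1} subordinate to the cover therefore writes every cycle as a sum of cycles over the sets $\Omega$. Hence \eqref{resol} is exact.

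At $(1L,y)$ the fibre of $\RT_\pi$ is $\g_y/\fl=\p_y$. Using Nash local sections of $G\to G/L$, we get
\[
P_q=\ind_L^G\,\Gs\big(Y,\ \wedge^q\p_y\otimes|\wedge^n\p_y^*|\otimes\SF_y\big).
\]
Since $L$ is compact, \eqref{shapiro} shows that $\HS_j(G;P_q)=0$ for $j>0$. We have $|\wedge^n\p_y^*|\otimes|\wedge^{\mathrm{top}}(\g/\fl)|=\delta_y$, so integration over $G/L$ also gives
\[
(P_q)_G=\Gs(Y,\SA_q)^L.
\]
Splitting \eqref{resol} into short exact sequences, we conclude that $\HS_i(G;\Gs(S,\SF))$ is the $i$th homology of $(P_\bullet)_G$.

It remains to identify the differential. Restriction to $\pi^{-1}(G.y)=(G/L)\times\{y\}$ maps \eqref{resol} to the same complex for the single orbit $G.y$. On coinvariants it induces evaluation at $y$. So we may assume that $Y=\{y\}$. Then $\widetilde S=G\times^{G_y}(G_y/L)$, and \eqref{resol} is obtained by applying $\ind_{G_y}^G$ to the de Rham resolution of $\SF_y$ on $G_y/L$. By \eqref{shapiro} in degree $0$ and Fubini's theorem, $(P_\bullet)_G$ is the complex of $G_y$-coinvariants of the de Rham resolution of $\SF_y\otimes\delta_y$. By \cite[proof of Theorem 7.7]{CS}, this is the complex $C_\bullet(G_y;\SF_y\otimes\delta_y)$. Thus the differential is $D$, up to signs depending only on $q$.
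\end{proof}

\begin{prp}\label{pointwise}
Suppose that $\SF$ has semialgebraic isotropy over $S$, and that $\HS_i(G_y;\SF_y\otimes\delta_{G/G_y})=0$ for all $y\in Y$. Then $\HS_i(G;\Gs(S,\SF))=0$.
\end{prp}

\begin{proof}
Trivialize the bundles $\SA_q$ over finitely many open sets, using the charts of Definition \ref{saiso} and Nash frames of $\p_y$ and $\delta_y$. By \eqref{CE}, the matrix of $D_y:\SA_{i+1,y}\to\SA_{i,y}$ is then a semialgebraic function of $y$. So is its Moore--Penrose inverse $\sigma_y$, which satisfies $D_y\sigma_yD_y=D_y$. Choose a stratification of $Y$ such that each stratum $Y'$ lies in one of the open sets and the corresponding $\sigma$ is Nash on $Y'$.

Apply Section \ref{secborel} to this stratification and the bundles $\SA_q$. The resulting filtrations are preserved by $D$ and by $L$. Taking $L$-invariants is exact and commutes with inverse limits. By Theorem \ref{famsha} and Lemma \ref{complete}, it suffices to prove that for each $Y'$ and each $k$ the complex
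\[
\Gs\big(Y',\SA_\bullet|_{Y'}\otimes\Sym^k(\RN_{Y'}^*(Y))\big)^L,
\]
with differential $D\otimes1$, is exact in degree $i$. Here $L$ acts trivially on the conormal bundle.

Let $c$ be an $i$-cycle. By assumption, $c(y)$ lies in the image of $D_y\otimes1$ for every $y\in Y'$. Since $\sigma$ is Nash on $Y'$, the section $b:=(\sigma\otimes1)c$ is Schwartz, and $(D\otimes1)b=c$. The average of $b$ over $L$ is an invariant Schwartz section with the same image.
\end{proof}

\section{Automatic extensions}\label{secproof}

\subsection{A proof of Theorem \ref{estimate}}
Take the stratification of Proposition \ref{strat} for the orbits $G.z_l$. By the long exact sequences,
\[
\dim\HS_i(G;\Gs_Z(M,\SE))\leq\sum_S\dim\HS_i(G;\widehat\Gamma(S)),
\]
where $S$ runs over the strata. Put $\SF_k:=\SE|_S\otimes\Sym^k(\RN_S^*(M))$. By \eqref{borel} and Lemma \ref{complete},
\[
\dim\HS_i(G;\widehat\Gamma(S))\leq\sum_{k\geq0}\dim\HS_i(G;\Gs(S,\SF_k)).
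\]
If $S=G.z_l$, the $k$th term equals $\dim\HS_i(G_{z_l};V_{z_l,k})$ by \eqref{shapiro}.

Otherwise $S\subset Z'$. Then $\SF_k$ has semialgebraic isotropy, because $\RN_S^*(M)$ is a Nash $G$-bundle. For $y\in Y$, let $W\subset\RN_y$ be the complexification of $\RT_y(S)/\RT_y(G.y)$. The fibre of $\SF_k$ at $y$ is $\SE_y\otimes\Sym^k((\RN_y/W)^*)$. By \eqref{trivial}, $W$ is one of the subspaces allowed in Definition \ref{negl}. Thus Proposition \ref{pointwise} applies, and all terms vanish. \qed

\subsection{A proof of Proposition \ref{criteria}}
Let $W$ be as in Definition \ref{negl}, and write
\[
V_k(W):=\SE_z\otimes\Sym^k((\RN_z/W)^*)\otimes\delta_{G/G_z},\qquad V_{-1}(W):=0.
\]
This is a subrepresentation of $V_{z,k}=V_k(0)$. In case (b) it is a direct summand. In case (c) it has a finite filtration whose quotients have no homology in degree $i$. This settles both cases.

In case (a) we prove by induction on $\dim W$ that
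\[
\HS_j(G_z;V_k(W))=0\qquad\text{for all } k \text{ and } i\leq j\leq i+d-\dim W.
\]
For $W=0$ this is \eqref{window}. Let $W=W'\oplus\BC w$ with $w\neq 0$. View $\Sym^k((\RN_z/W')^*)$ as a space of polynomials on $\RN_z/W'$. Differentiation in the direction $w$ commutes with $G_z$, since $w$ is fixed. It gives an exact sequence
\[
0\to V_k(W)\to V_k(W')\to V_{k-1}(W')\to0,
\]
and hence an exact sequence
\[
\HS_{j+1}(G_z;V_{k-1}(W'))\to\HS_j(G_z;V_k(W))\to\HS_j(G_z;V_k(W')).
\]
The outer terms vanish by induction. As $\dim W\leq d$, the degree $j=i$ is in the range. \qed

\subsection{A proof of Theorem \ref{main} and Corollary \ref{ext}}
If $d=0$, apply Theorem \ref{estimate} with all the orbits of $Z$, so that $Z'$ is empty. If $d>0$, apply it with $m=0$ and use Proposition \ref{criteria}(a). This proves Theorem \ref{main}.

The corollary follows from the long exact sequence of
\[
0\to\Gs(U,\SE|_U)\to\Gs(M,\SE)\to\Gs_Z(M,\SE)\to0.
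\]
For the openness we use \cite[Lemma 1.14]{CS}: if a morphism of complexes of Fr\'echet spaces is surjective on the $i$th homology, then it is open on the $i$th homology. \qed

\section{A proof of Theorem \ref{sharp}}\label{secsharp}

\subsection{The range of degrees}
We begin with $i=0$. Let $M=\BR^d\times\BR$, and let $G$ be the group of linear maps
\[
(y,w)\mapsto(y+wb,\,aw),\qquad a>0,\ b\in\BR^d.
\]
The hyperplane $Z=\{w=0\}$ consists of fixed points, so $d(Z)=d$. Let $\SE$ be the trivial line bundle twisted by the Nash character $\chi=a^d$. For every $z\in Z$ we have $G_z=G$ and
\[
\bigoplus_kV_{z,k}=\BC[y,w]\otimes\chi.
\]
As $G$ has no nontrivial compact subgroup, its Schwartz homology is Lie algebra homology.

Let $\fb$ be the abelian ideal of $\g$ corresponding to the variable $b$. Up to sign, it acts by the operators $w\,\partial/\partial y_l$. The subgroup $\{b=0\}$ acts on $\wedge^q\fb\otimes w^m\BC[y]\otimes\chi$ by $a^{d-q-m}$. By the Hochschild--Serre spectral sequence, only the weight zero part of the $\fb$-homology contributes to the $\g$-homology. This part is computed by the complex with terms
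\[
\wedge^q\fb\otimes w^{d-q}\BC[y],\qquad 0\leq q\leq d.
\]
It is the polynomial de Rham complex of $\BR^d$, with the $(d-q)$-forms in degree $q$. So it is exact except at $q=d$, and $\HS_j(G;V_{z,k})=0$ for all $j<d$.

On the other hand, the functional
\[
f\mapsto\int_{\BR^d}\frac{\partial^df}{\partial w^d}(y,0)\,\mathrm dy
\]
on $\CS(M)\otimes\chi$ is nonzero and vanishes on $\CS(U)\otimes\chi$. It is invariant under $\{b=0\}$, and it kills every $w\,\partial f/\partial y_l$. Hence $\HS_0(G;\Gs_Z(M,\SE))\neq0$.

For general $i$, let $G_1:=\{\pm1\}\ltimes\BR$, with sign character $\varepsilon$. If $V$ is a representation of a group $G'$, then $C_q(G'\times G_1;V\otimes\varepsilon)=C_{q-1}(G';V)$, because $-1$ acts on $\g_1$ by $-1$. Replace $G$ by $G\times G_1^i$, with the new factors acting trivially on $M$, and twist $\SE$ by $\varepsilon$ on each new factor. This shifts all the homologies above by $i$, and proves (a).

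\begin{remark}
In the arXiv version of \cite{AG3}, Theorem 2.2.15 is stated for a connected algebraic group and a unitary character, and its hypothesis is the vanishing of the coinvariants of all $V_{z,k}$. A variant of our example shows that this hypothesis is not enough. Let $G$ consist of the maps
\[
(y,w)\mapsto(y+\mathrm{Re}(\bar bw),\,aw),\qquad a,b\in\BC,\ |a|=1,
\]
of $\BR\times\BC$. Let $Z=\{w=0\}$ and $\chi=a$. The coinvariants of $\BC[y,w,\bar w]$ under $w\partial_y$ and $\bar w\partial_y$ are $\BC[y]$. Hence $\BC[y,w,\bar w]\otimes\chi$ has zero $\g$-coinvariants. But $f\mapsto\int\partial_wf(y,0)\,\mathrm dy$ is a nonzero invariant functional on $\CS(\BR\times\BC)\otimes\chi$ that is supported on $Z$. The unipotent case \cite[Corollary 2.2.16]{AG3} is correct, and is contained in Example \ref{charex}.
\end{remark}

\subsection{The condition on the bundle}
Let $G=\BR$ act trivially on $M=Z=\BR$. Let $t\in G$ act on the fibre of $\SE=M\times\BC$ at $x$ by $\exp(\sqrt{-1}\,te^{-x^2})$. This action is tempered. Every $V_{z,k}$ is a nontrivial character of $\BR$, so all its homologies vanish. However,
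\[
\HS_0(G;\Gs(M,\SE))=\CS(\BR)/e^{-x^2}\CS(\BR),
\]
and the class of $e^{-x^2}$ in this quotient is nonzero. This proves (b). \qed

\section{Hausdorffness}\label{sechaus}

\subsection{A proof of Theorem \ref{haus}}
Call a topological vector space \emph{minimal} if it is isomorphic to $\BC^I$ with $I$ finite or countable. We use the following standard properties. Closed subspaces and Hausdorff quotients of minimal spaces are minimal. A continuous linear map from a minimal space to a Fr\'echet space has closed image. By the Hahn--Banach theorem, a minimal subspace of a Fr\'echet space is complemented.

\begin{lem}\label{extension}
Let $0\to V_1\to V_2\to V_3\to0$ be exact in $\Smod_G$. If all the Schwartz homologies of $V_1$ and $V_3$ are minimal, then so are those of $V_2$.
\end{lem}

\begin{proof}
Let $\mathcal Z_l$ and $\mathcal B_l$ be the spaces of $i$-cycles and $i$-boundaries of $C_\bullet(G;V_l)$. The space $\mathcal Z_1+\mathcal B_2$ is the preimage of $\mathcal B_3$ in $\mathcal Z_2$, so it is closed. By the open mapping theorem,
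\[
\mathcal Z_1\oplus C_{i+1}(G;V_2)\to\mathcal Z_1+\mathcal B_2,\qquad(c,b)\mapsto c+Db,
\]
is a quotient map. Hence $\mathcal B_2$ is closed if $\mathcal Z_1\cap\mathcal B_2$ is closed.

The latter space is the preimage in $\mathcal Z_1$ of the image of the connecting map $\HS_{i+1}(G;V_3)\to\HS_i(G;V_1)$. This map is continuous, again by the open mapping theorem, so its image is closed. Therefore $\HS_i(G;V_2)$ is a Fr\'echet space. By the long exact sequence it is an extension of two minimal spaces, and so it is minimal.
\end{proof}

Take the stratification used in the proof of Theorem \ref{estimate}. We saw there that $\widehat\Gamma(S)$ has no homology if $S\subset Z'$. Let $S=G.z_l$. By \eqref{borel} and \eqref{shapiro}, all homologies of $\widehat\Gamma(S)/\widehat\Gamma(S)_k$ are finite dimensional, hence Hausdorff \cite[Proposition 1.9]{CS}. By the Mittag-Leffler argument of \cite{AGKL}, in the form \cite[Lemma 8.4]{CS}, the continuous map
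\[
\HS_i(G;\widehat\Gamma(S))\to\varprojlim_k\HS_i(G;\widehat\Gamma(S)/\widehat\Gamma(S)_k)
\]
is bijective. Its target is minimal. So its source is Hausdorff, hence Fr\'echet, and the map is a topological isomorphism. Theorem \ref{haus} now follows from Lemma \ref{extension}. \qed

\subsection{A differential operator without closed range}
The idea behind Theorem \ref{nonhaus} is that a first order system of differential equations can be made to appear in the first normal derivative along an invariant subspace. We first choose the system.

Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $\BC^2$-valued functions $u,v$ of $(x,t)\in\BR^2$, put
\[
P(u,v):=\big(\partial_xu+J\partial_t(xv-u),\ \partial_t(v-xu)\big).
\]
Thus $P=A\partial_x+(xB+C)\partial_t$, with real $4\times4$ matrices $A,B,C$. The next lemma is proved by the classical method of approximate solutions, as in \cite{Ho}.

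\begin{lem}\label{quasi}
The closure of $P\,\CS(\BR^2,\BC^4)$ in $\CS(\BR^2,\BC^4)$ contains a function $f$ that is not of the form $Ph$ with $h\in L^2(\BR^2,\BC^4)$.
\end{lem}

\begin{proof}
Take the Fourier transform in $t$, so that $\partial_t$ becomes $\sqrt{-1}\,\tau$. Write $\widehat P$ for the resulting operator, and put $\psi(x):=x^3/3-x$. On a strip $\Sigma_n:=\{|\tau-n|<1/2\}$, $n\geq1$, the equation $\widehat P(u,v)=0$ reads
\[
v=xu,\qquad\partial_xu+\tau\psi'(x)\sqrt{-1}\,Ju=0.
\]
The matrix $\sqrt{-1}\,J$ has eigenvalues $\pm1$, and the corresponding components of $u$ are $c_\pm(\tau)e^{\mp\tau\psi(x)}$. Since $\psi(x)\to\pm\infty$ as $x\to\pm\infty$, there is no nonzero square integrable solution on $\Sigma_n$.

On $[-2,0]$, the function $\psi$ attains its maximum $2/3$ only at $-1$. Choose $\alpha\in C_c^\infty(-2,0)$ equal to $1$ near $-1$, a nonzero $\beta\in C_c^\infty(-1/2,1/2)$, and a nonzero $\xi\in\BC^2$ with $\sqrt{-1}\,J\xi=-\xi$. Put
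\[
h_n:=n\,\alpha(x)\beta(\tau-n)e^{\tau(\psi(x)-2/3)}\,(\xi,x\xi).
\]
Integrating over $|x+1|\leq1/n$ shows that $\|h_n\|_{L^2}\to\infty$. On the other hand,
\[
\widehat Ph_n=n\,\alpha'(x)\beta(\tau-n)e^{\tau(\psi(x)-2/3)}\,(\xi,0).
\]
On the support of $\alpha'$ we have $\psi-2/3\leq-c$ for some $c>0$. So every Schwartz seminorm of $\widehat Ph_n$ decays exponentially in $n$, and $\widehat f:=\sum_{n\geq1}\widehat Ph_n$ lies in the closure of $\widehat P\,\CS(\BR^2,\BC^4)$.

If $\widehat f=\widehat Ph$ with $h\in L^2$, then the first paragraph gives $h=h_n$ on $\Sigma_n$ for every $n$. This contradicts $\|h_n\|_{L^2}\to\infty$.
\end{proof}

\subsection{A proof of Theorem \ref{nonhaus}}
Use coordinates $r,x,t\in\BR$ and $w,s\in\BR^4$ on $\BR^{11}$. For $1\leq a,b,c\leq4$, consider the linear vector fields
\begin{gather*}
T_b:=r\partial_{s_b}+w_b\partial_t,\qquad Q_{bc}:=w_b\partial_{s_c},\\
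X_a:=\sum_b\big(A_{ba}w_b\partial_x-(xB_{ba}+rC_{ba})\partial_{s_b}\big).
\end{gather*}
The $T_b$ and $Q_{bc}$ commute with all these fields, and each $[X_a,X_{a'}]$ is a combination of the $Q_{bc}$. All the fields are strictly triangular for the order $r,w,x,s,t$ of the coordinates. So they span the Lie algebra of a two-step unipotent algebraic group $H\subset\GL_{11}(\BR)$. For $V$ in $\Smod_H$ we have $\HS_0(H;V)=V/\h.V$.

The hyperplane $\Pi:=\{r=1\}\cong\BR^{10}$ is $H$-stable. Fix $\lambda>5$. Let $\mathcal F$ be the space of smooth functions $F$ on $\Pi$ with
\[
\partial^\mu F(v)=O\big((1+|v|)^{-\lambda-|\mu|}\big)
\]
for all multi-indices $\mu$. It is $\h$-stable and contains $\CS(\Pi)$. We claim that
\begin{equation}\label{claim}
\text{the closure of $\h.\CS(\Pi)$ in $\CS(\Pi)$ is not contained in $\h.\mathcal F$.}
\end{equation}

For $F\in\mathcal F$, define functions of $(x,t)$ by
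\[
IF:=\int_{\BR^4}F|_{w=0}\,\mathrm ds,\qquad R_cF:=\int_{\BR^4}\big((\partial_{w_c}+s_c\partial_t)F\big)|_{w=0}\,\mathrm ds,
\]
and put $RF:=(R_1F,\dots,R_4F)$. Since $\lambda>5$, the integrals converge and $IF\in L^2(\BR^2)$. Integration by parts in $s$ gives
\[
R(T_bF)=0,\qquad R(Q_{bc}F)=0,\qquad R_c(X_aF)=P_{ca}(IF),
\]
where $P_{ca}=A_{ca}\partial_x+(xB_{ca}+C_{ca})\partial_t$. Therefore
\begin{equation}\label{range}
R(\h.\mathcal F)\subset P\,L^2(\BR^2,\BC^4).
\end{equation}

For a function $h$ on $\BR^2$, put $h^\sharp:=h(x,t-w\cdot s)$, so that $T_bh^\sharp=0$ on $\Pi$. Choose a compactly supported smooth function $\gamma(w,s)$ with $\int\gamma(0,s)\,\mathrm ds=1$. The map
\[
\Lambda:\CS(\BR^2,\BC^4)\to\CS(\Pi),\qquad\Lambda f:=\gamma\sum_bw_bf_b^\sharp,
\]
is continuous, and $R\Lambda f=f$. For $h\in\CS(\BR^2,\BC^4)$, a direct computation gives
\[
\Lambda(Ph)=\sum_aX_a(\gamma h_a^\sharp)+\sum_{a,b}T_b\big((xB_{ba}+C_{ba})\gamma h_a^\sharp\big)\in\h.\CS(\Pi).
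\]
Let $f$ be as in Lemma \ref{quasi}. Then $\Lambda f$ lies in the closure of $\h.\CS(\Pi)$. By \eqref{range} it does not lie in $\h.\mathcal F$. This proves \eqref{claim}.

Finally, let $V$ be $\CS(\BR^{11})$ or $\pi_\lambda$. Restriction to $\Pi$ is an $\h$-equivariant map $\rho:V\to\mathcal F$. Define $\iota:\CS(\Pi)\to V$ by
\[
(\iota F)(v):=\kappa(r)F(v/r)\quad(r\neq0),\qquad(\iota F)(v):=0\quad(r=0).
\]
For $V=\CS(\BR^{11})$ we take $\kappa\in C_c^\infty(\BR_{>0})$ with $\kappa(1)=1$, and for $V=\pi_\lambda$ we take $\kappa(r)=|r|^{-\lambda}$. The map $\iota$ is continuous and $H$-equivariant, and $\rho\iota F=F$. Hence $\iota\Lambda f$ lies in the closure of $\h.V$ but not in $\h.V$. So $V/\h.V$ is not Hausdorff. \qed

\end{document}
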